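\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{A short proof of the Brown--Mol disk conjecture on subtree roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subtree polynomial $\Phi_T$ counts the subtrees of a tree $T$ by their number of vertices. Confirming a conjecture of Brown and Mol, Jin, Ma and Wang recently showed that if $T$ has order $n\ge2$, then the zeros of $\Phi_T$ have modulus at most $1+\sqrt[n-1]{n-1}$, with equality only for stars of even order. We give a short self-contained proof of this theorem, including the equality case. It consists of one induction, treats all $n$ at once, and yields the inequality
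\[
|\Phi_T(z)|\ge |z|\bigl((|z|-1)^{n-1}-(n-1)\bigr)\qquad\text{for } |z|\ge2.
\]
\end{abstract}

\section{Introduction}

For a tree $T$ on $n$ vertices, write $s_k(T)$ for the number of its $k$-vertex subtrees. The generating function
\[
\Phi_T(z)=\sum_{k=1}^{n}s_k(T)z^k
\]
is the \emph{subtree polynomial} of $T$, and its zeros are the \emph{subtree roots} of $T$.

This polynomial goes back to Jamison's work on the mean subtree order \cite{Jamison83,Jamison84}. Jamison~\cite{Jamison87} also expressed the independence number of $T$ as $-\Phi_T(-1)$, and Yan and Yeh~\cite{YanYeh} gave an algorithm for computing $\Phi_T$. Wagner and Wang~\cite{WagnerWang} recently located the zeros of the analogous polynomial of a dense graph. For trees, Brown and Mol~\cite{BrownMol} found a bound on the zeros that is independent of the order.

\begin{theorem}[\cite{BrownMol}]\label{thm:BM}
Every subtree root $z$ of a tree $T$ satisfies $|z|\le1+\sqrt[3]{3}$, and equality is possible only for $T\cong K_{1,3}$.
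\end{theorem}

They conjectured that the bound improves as the tree grows.

\begin{conjecture}[\cite{BrownMol}]\label{conj:disk}
Every subtree root $z$ of a tree of order $n\ge2$ satisfies $|z|\le1+\sqrt[n-1]{n-1}$.
\end{conjecture}

Jin, Ma and Wang~\cite{JMW} settled the conjecture in the following form.

\begin{theorem}[\cite{JMW}]\label{thm:main}
Let $T$ be a tree of order $n\ge2$, and put $a_n=\sqrt[n-1]{n-1}$. Every subtree root $z$ of $T$ satisfies
\[
|z|\le1+a_n.
\]
A root of modulus $1+a_n$ exists if and only if $T\cong K_{1,n-1}$ and $n$ is even, and then $-1-a_n$ is the only such root.
\end{theorem}

Their proof, the only earlier one that we know of, bounds the ratio between the contributions of the subtrees avoiding and containing a fixed vertex. The bound is a function of $|z|$ defined recursively as a maximum over integer compositions. They prove that this function is monotone, evaluate it at $1+a_n$ when $n\ge5$, and find the maximizing compositions. The orders $2$, $3$ and $4$ are handled separately, the last by Theorem~\ref{thm:BM}.

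We give a proof that needs none of these steps. The idea is to estimate the \emph{difference} of the two contributions instead of their ratio. This leads to the inequality
\begin{equation}\label{eq:main}
|\Phi_T(z)|\ge |z|\bigl((|z|-1)^{n-1}-(n-1)\bigr)\qquad(|z|\ge2),
\end{equation}
whose right-hand side is positive exactly when $|z|>1+a_n$. Since \eqref{eq:main} is valid for $|z|\ge2$ whatever the order of the tree, the radius $1+a_n$ plays no part in the induction.

The plan of showing that the subtrees through one vertex dominate all the others is due to Brown and Mol~\cite{BrownMol}, who compare it with an argument of Csikv\'ari and Oboudi~\cite{CO}. It is also the plan of \cite{JMW}. Our induction refines the one in \cite[Lemma~2.1]{BrownMol}. What is new is that we keep a nonnegative term discarded there, and that this term pays for the subtrees avoiding the vertex.

Section~2 records two standard identities and an elementary inequality. Section~3 proves \eqref{eq:main} and Theorem~\ref{thm:main}. Section~4 discusses sharpness, and Section~5 comments on a stronger conjecture from \cite{BrownMol}.

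\section{Preliminaries}

Let $T$ be a tree rooted at a vertex $u$, and fix $z\in\mathbb C$. For $v\in V(T)$, let $T_v$ be the tree formed by $v$ and its descendants, rooted at $v$. Put
\[
L_v=\sum_{S}z^{|V(S)|},
\]
where $S$ runs over the subtrees of $T_v$ containing $v$. This is the value at $z$ of Jamison's \emph{local subtree polynomial} of $T_v$ at $v$ \cite{Jamison83}. It depends only on $z$ and the rooted tree $T_v$.

Every subtree of $T$ has a unique vertex nearest to $u$, so
\begin{equation}\label{eq:sum}
\Phi_T(z)=\sum_{v\in V(T)}L_v.
\end{equation}
Let $u_1,\dots,u_d$ be the children of $u$. The subtrees through $u$ are specified by their intersections with the trees $T_{u_i}$, each of which is either empty or an arbitrary subtree through $u_i$. Thus
\begin{equation}\label{eq:product}
L_u=z\prod_{i=1}^d(1+L_{u_i}).
\end{equation}

Finally, for real numbers $A_i\ge1$ and $E_i\ge0$, we have
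\begin{equation}\label{eq:expand}
\prod_{i=1}^d(A_i+E_i)\ge\prod_{i=1}^dA_i+\sum_{i=1}^dE_i,
\end{equation}
because the expansion of the left side contains the terms $\prod_iA_i$ and $E_i\prod_{j\ne i}A_j$ for $1\le i\le d$. For the same reason, \eqref{eq:expand} is strict if $d\ge2$, every $A_i>1$, and some $E_i>0$.

\section{Proof of Theorem~\ref{thm:main}}

Everything follows from one lemma. With the sum omitted, \eqref{eq:key} is \cite[Lemma~2.1]{BrownMol}.

\begin{lemma}\label{lem:key}
Let $T$ be a tree of order $n\ge1$ rooted at $u$, let $|z|=1+a$ with $a\ge1$, and put $w_v=|L_v|/|z|$. Then $w_v\ge1$ for every vertex $v$, and
\begin{equation}\label{eq:key}
w_u\ge a^{n-1}+\sum_{v\ne u}(w_v-1).
\end{equation}
Inequality \eqref{eq:key} is strict if $a>1$, $u$ has degree at least $2$, and $T$ is not a star.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=1$, then $w_u=1$, as required. Suppose that $n\ge2$. Let $u_1,\dots,u_d$ be the children of $u$, and put
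\[
n_i=|V(T_{u_i})|,\qquad E_i=\sum_{v\in V(T_{u_i})}(w_v-1).
\]
The induction hypothesis for the trees $T_{u_i}$ gives $w_v\ge1$ for all $v\ne u$, and hence $E_i\ge0$. Together with $a\ge1$, it also gives
\[
a\,w_{u_i}\ge a^{n_i}+\sum_{v\in V(T_{u_i})\setminus\{u_i\}}(w_v-1).
\]
Therefore
\[
|1+L_{u_i}|\ge(1+a)w_{u_i}-1=a\,w_{u_i}+(w_{u_i}-1)\ge a^{n_i}+E_i.
\]
By \eqref{eq:product} and \eqref{eq:expand},
\[
w_u\ge\prod_{i=1}^d\bigl(a^{n_i}+E_i\bigr)\ge a^{n-1}+\sum_{i=1}^dE_i.
\]
This is \eqref{eq:key}, and it implies $w_u\ge1$.

Now let $a>1$ and $d\ge2$. If $T$ is not a star, then $n_i\ge2$ for some $i$, so $E_i\ge w_{u_i}-1\ge a^{n_i-1}-1>0$. The application of \eqref{eq:expand} is then strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Root $T$ at a vertex $u$ of maximum degree, and let $|z|=1+a$ with $a\ge1$. By \eqref{eq:sum} and Lemma~\ref{lem:key},
\begin{equation}\label{eq:final}
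\frac{|\Phi_T(z)|}{|z|}\ge w_u-\sum_{v\ne u}w_v\ge a^{n-1}-(n-1).
\end{equation}
This proves \eqref{eq:main}. As $a_n\ge1$, it shows that $T$ has no subtree root with $|z|>1+a_n$.

It remains to consider $a=a_n$, where the right side of \eqref{eq:final} is zero. If $T$ is not a star, then $n\ge4$, so $a_n>1$ and $u$ has degree at least $2$. By Lemma~\ref{lem:key}, the second inequality in \eqref{eq:final} is strict, and so $\Phi_T(z)\ne0$.

If $T\cong K_{1,n-1}$, then \eqref{eq:sum} and \eqref{eq:product} give
\begin{equation}\label{eq:star}
\Phi_T(z)=z\bigl((z+1)^{n-1}+n-1\bigr).
\end{equation}
The nonzero roots thus lie on the circle $|z+1|=a_n$, which meets the circle $|z|=1+a_n$ only at $-1-a_n$. This point is a root if and only if $(-a_n)^{n-1}=-(n-1)$, that is, if and only if $n$ is even.
\end{proof}

\section{Sharpness}

For even $n$, inequality \eqref{eq:main} is best possible on every circle $|z|=r$ with $r\ge1+a_n$. Indeed, \eqref{eq:star} gives
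\[
\Phi_{K_{1,n-1}}(-r)=r\bigl((r-1)^{n-1}-(n-1)\bigr).
\]
This number is therefore the minimum of $|\Phi_T(z)|$ over all trees $T$ of order $n$ and all $z$ with $|z|=r$.

For odd $n$, the radius $1+a_n$ is not attained, but it is still the limit of the method. Give each vertex $v$ its own complex weight $z_v$ of modulus $1+a$, and count each subtree with the product of its vertex weights. The proof of \eqref{eq:final} goes through unchanged, so the weighted count is nonzero when $a>a_n$. For either parity of $n$, the count vanishes on the star whose leaves have weight $-1-a_n$ and whose center has weight $(-1)^{n-1}(1+a_n)$.

\section{Concluding remarks}

Brown and Mol~\cite{BrownMol} also conjectured that every subtree root of a tree of order $n\ge2$ satisfies
\[
\tfrac12\le\bigl|z+\tfrac12\bigr|\le\tfrac12+a_n,
\]
which would imply Conjecture~\ref{conj:disk}. The present argument does not decide this. It uses only the modulus of $z$ and requires $|z|\ge2$, whereas the conjectured annulus also excludes points of smaller modulus.

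\end{document}
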